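\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Maximal mixing for Muskat]{Maximally mixing solutions for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the requirement to mix as fast as possible selects a macroscopic evolution for the Muskat problem. Subsolutions with this property solve a total variation flow coupled to Darcy's law. They exist for all time, with no regularity assumption on the data, and approach a planar rarefaction wave. For a smooth unstable interface of arbitrary slope the evolution is unique for a short time, and is a weak limit of mixing solutions.
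\end{abstract}

\maketitle

\section{Introduction}

Two incompressible fluids of equal viscosity and different density, driven by gravity through a homogeneous porous medium, obey the system
\begin{equation}\label{IPM}
\partial_t\rho+\div(\rho u)=0,\qquad \div u=0,\qquad u+\nabla p=-\rho e .
\end{equation}
Here $\rho=+1$ in the heavy fluid, $\rho=-1$ in the light fluid, and the unit vector $e$ is opposite to gravity. We work on the cylinder $\Sigma=\T\times\R$, with $\T=\R/\mathbb Z$, and put $\nu=(0,1)$. The initial density will belong to
\[
\X=\Big\{\rho:\ |\rho|\le1,\quad X(\rho):=\int_\Sigma|x_2|\,|\rho-\rho_\flat|\,dx<\infty\Big\},\qquad \rho_\flat=\sign x_2 .
\]
The basic example is an interface,
\begin{equation}\label{init}
\rho_0(x)=\sign(x_2-z_0(x_1)).
\end{equation}
The choice $e=\nu$ is the unstable Muskat problem and $e=-\nu$ is the stable one. Other directions describe interfaces with nonzero mean slope. In the unstable case the equation for a sharp interface is ill-posed in Sobolev spaces \cite{cg}, and one looks for a description of the region in which the fluids mix.

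\subsection*{Subsolutions}

Darcy's law determines the velocity as a singular integral $u=\U\rho$, recalled in Section \ref{s:u}. Coarse-grained solutions of \eqref{IPM} are described by the relaxation computed in \cite{sze}. We write $M(\rho)=1-\rho^2$.

\begin{definition}\label{d:sub}
A \emph{subsolution} with datum $\rho_0\in\X$ is a weak-$*$ continuous curve $t\mapsto\rho(t)\in L^\infty(\Sigma)$ with $|\rho|\le1$ and $\rho(0)=\rho_0$, together with a measurable field $|\gamma|\le1$, such that in the sense of distributions
\begin{equation}\label{sub}
\partial_t\rho+\div(\rho u+w)=0,\qquad u=\U\rho,\qquad w=-\tfrac12M(\rho)(e+\gamma).
\end{equation}
It is \emph{strict} if $u$ is bounded and, up to a null set, $\{|\rho|<1\}$ is a bounded open subset of space-time on which $\rho,u,\gamma$ are continuous and $|\gamma|<1$.
\end{definition}

\begin{theorem}[\cite{sze,ccf}]\label{t:h}
The density of a strict subsolution is a weak-$*$ limit of weak solutions of \eqref{IPM} with the same datum and with $|\rho|=1$ almost everywhere.
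\end{theorem}

The construction behind this theorem is local, so it applies on $\Sigma$ for every $e$. Strict subsolutions for curved interfaces were found, for short times, in \cite{ccf,fsz,ns,cfm}, and with a viscosity jump in \cite{lvm}. They are far from unique. Noisette and Sz\'ekelyhidi \cite{ns} showed that the mixing zone may open with an essentially arbitrary speed $0<c(s)<2$.

\subsection*{Selection of the macroscopic evolution}

One would like a criterion which can be met for all data and all times, and which leaves only one evolution of a smooth interface. The best known candidate is maximal dissipation of potential energy. It gives $\gamma=e$, and hence the nonlocal conservation law of Otto \cite{otto}. Castro, Faraco and Gebhard \cite{cfg} constructed an entropy solution of this law for analytic graphs and short times, and left its uniqueness open. As they point out, no general existence theory is available for it. For the Euler equations, rate criteria have been applied within special families of subsolutions, see for example \cite{ms,gk}.

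In this paper we apply the entropy rate criterion of Dafermos \cite{daf} to the amount of mixed fluid,
\[
Q(\rho)=\int_\Sigma(1-\rho^2)\,dx .
\]
Put $\sigma(W)=|W|+e\cdot W\ge0$ and $\Phi(\rho)=\rho-\rho^3/3$. For a smooth subsolution,
\begin{equation}\label{P}
\frac{d}{dt}Q(\rho)=\int M(\rho)(e+\gamma)\cdot\nabla\rho\le P(\rho):=\int\sigma(D\Phi(\rho))=|D\Phi(\rho)|(\Sigma)+\tfrac43\,e\cdot\nu .
\end{equation}
Equality requires $\gamma=\nabla\rho/|\nabla\rho|$, that is,
\begin{equation}\label{law}
\partial_t\rho+\div(\rho u)=\frac12\div\Big((1-\rho^2)\Big(e+\frac{\nabla\rho}{|\nabla\rho|}\Big)\Big).
\end{equation}
Every other strictly concave entropy leads to the same equation. It contains no parameter, and for a flat unstable interface it reduces to Otto's.

The last expression in \eqref{P} defines $P$ on all of $\X$, possibly with the value $+\infty$. We prove in Proposition \ref{p:rate} that at a Lipschitz state $P$ is the largest rate of growth of $Q$ among \emph{all} subsolutions, and that in general it is the lower semicontinuous envelope of that rate. As for curves of maximal slope \cite{ags}, we therefore express the criterion by a single inequality.

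\begin{definition}\label{d:max}
A subsolution is \emph{maximally mixing} if, for every $t>0$, one has $\int_0^t|D\rho|(\Sigma)\,d\tau<\infty$ and
\begin{equation}\label{max}
Q(\rho(t))\ge Q(\rho_0)+\int_0^tP(\rho(\tau))\,d\tau .
\end{equation}
\end{definition}

\subsection*{The main results}

Let $r_\ell=\max\{-1,\min\{1,x_2/\ell\}\}$ be the planar profile of half-width $\ell$, with $r_0=\rho_\flat$. Let $c_\infty=1+e\cdot\nu$.

\begin{theorem}\label{t:global}
Every $\rho_0\in\X$ is the datum of a maximally mixing subsolution on $[0,\infty)$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] Every maximally mixing subsolution has $\gamma=\nabla\rho/|\nabla\rho|$ almost everywhere on $\{\nabla\rho\ne0\}$, where $\nabla\rho$ is the absolutely continuous part of $D\rho$. For all convex $\eta\in C^2$,
\begin{equation}\label{entropy}
\partial_t\eta(\rho)+\div\big(\eta(\rho)u+\eta'(\rho)w\big)=-\tfrac12\sigma(D\Phi_\eta(\rho)),\qquad\Phi_\eta'=\eta''M .
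\end{equation}
\item[(ii)] Suppose that $\|\rho_0^k-\rho_0\|_{L^1}\to0$ with $X(\rho_0^k)$ bounded. Then any sequence of maximally mixing subsolutions with these data has a subsequence converging in $L^1_{loc}$ to one with datum $\rho_0$.
\item[(iii)] Let $\ell_0=\sqrt{3X(\rho_0)}$. If $\rho$ is maximally mixing and $\tilde\rho$ is any subsolution, both with datum $\rho_0$, then for all $t\ge0$
\[
\|\rho(t)-r_{\ell_0+c_\infty t}\|_{L^2}^2\le\tfrac43\ell_0,\qquad Q(\tilde\rho(t))\le Q(\rho(t))+\tfrac43\ell_0 .
\]
\end{enumerate}
\end{theorem}

By (iii), the evolution of a straight interface of any inclination is unique for all time. For $e=\nu$, every datum approaches Otto's rarefaction wave $r_{2t}$ in the variable $x_2/t$.

For a curved interface \eqref{init}, let $v_0=\U\rho_0\cdot(-z_0',1)$ on the interface. This is the velocity predicted by the classical Muskat equation. Set
\begin{equation}\label{speed}
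c(s)=\sqrt{1+z_0'(s)^2}+e\cdot(-z_0'(s),1).
\end{equation}

\begin{theorem}\label{t:unique}
Let $\rho_0$ be given by \eqref{init} with $z_0\in C^\infty(\T)$, and assume that $c>0$. There exist $T>0$ and a subsolution $r$ on $[0,T]$, Lipschitz for $t>0$, with the following properties.
\begin{enumerate}
\item[(i)] Every maximally mixing subsolution with datum $\rho_0$ coincides with $r$ on $[0,T]$. For $|\xi|<1$ the level set $\{r=\xi\}$ is a graph
\[
x_2=z_0(x_1)+t\,\big(v_0(x_1)+\xi c(x_1)\big)+O(t^2).
\]
\item[(ii)] Every subsolution $\rho$ with datum $\rho_0$ satisfies, for $t\le T$,
\[
Q(\rho(t))+\|\rho(t)-r(t)\|_{L^2}^2\le\frac{4t}3\int_\T c\,ds+Ct^{9/8}.
\]
\item[(iii)] $r$ is a weak-$*$ limit of weak solutions of \eqref{IPM} with datum $\rho_0$ and values $\pm1$.
\end{enumerate}
\end{theorem}

The function $c$ vanishes only where the interface is perpendicular to gravity and the heavy fluid lies below. So in the unstable case $e=\nu$ the theorem covers every smooth graph. The selected mixing speed is then $c=1+\sqrt{1+(z_0')^2}$, which is variable and lies above the range of \cite{ns}. That the admissible speeds depend on the slope was already visible in \cite{ccf,fsz}.

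We do not prove uniqueness for curved interfaces after time $T$. We show approximability by weak solutions only up to that time. The results concern \eqref{law}, and do not settle the corresponding questions for Otto's equation.

Both theorems use the full size of the disc $|\gamma|\le1$. First, the mobility $M$ cancels against the second derivative of the logarithmic entropy. This gives a $BV$ bound and makes the singular velocity harmless. Second, in the relative entropy inequality, the decay produced by \eqref{law} cancels the largest possible growth produced by Darcy's law, whatever the slope.

Equations with a flux of this type, without the drift, are known as diffusion in transparent media \cite{gmp}. Maximal entropy production under a constraint on the flux was used for the Euler equations by Robert and Sommeria \cite{rs}. The moment bound of Lemma \ref{l:X} follows the ideas of \cite{otto2,mo}, and level set coordinates were used for this problem in \cite{cfg}. The uniqueness proof combines the relative entropy method of Dafermos and DiPerna with an extension of the normal field, as in \cite{fhls}.

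Section \ref{s:u} contains estimates valid for all subsolutions. Theorem \ref{t:global} is proved in Section \ref{s:max}. In Section \ref{s:h} we construct $r$, and in Section \ref{s:unique} we complete the proof of Theorem \ref{t:unique}.

\section{The velocity $u$}\label{s:u}

We normalise $u=\U\rho$ to be the Fourier multiplier $-k^\perp(k^\perp\cdot e)/|k|^2$ applied to $\rho$. Then
\[
\U\rho=-\tfrac12(\rho e+\B\rho),
\]
where the symbol of $\B$ is a unit vector. In complex notation $\B$ is a principal value convolution with a multiple of the conjugate of $\sin^{-2}\pi(x_1+ix_2)$. Hence $\B$ is an isometry in $L^2$, and it maps $L^\infty$ into $BMO$ and into $L^p_{loc}$ for $p<\infty$. The mean of $u_2$ over each circle $\{x_2=\mathrm{const}\}$ vanishes. If $\rho$ depends only on $x_2$, then $\U\rho=(-e_1\rho,0)$, where $e_1$ is the first component of $e$.

For bounded Lipschitz $b$, the kernel of the commutator $[b,\B]$ is dominated by a convolution kernel
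\begin{equation}\label{kernel}
C|x|^{-1}\exp(-|x_2|)\in L^1\cap L^{4/3}(\Sigma).
\end{equation}
It follows by approximation that $[b,\B]$ is compact on $L^2$ for $b\in C_c(\Sigma)$. From now on $\|\cdot\|$ is the norm of $L^2(\Sigma)$.

\begin{lemma}\label{l:G}
Let $W$ be a bounded vector field, $b=|W|^{1/2}$ and $\theta\in L^2$. Then
\[
-2\int\theta\,\U\theta\cdot W\le\int\theta^2\sigma(W)+\|b\theta\|\,\|[b,\B]\theta\| .
\]
\end{lemma}

\begin{proof}
The left side equals $\int\theta^2e\cdot W+\int\theta\,\B\theta\cdot W$. The last integral is at most $\|b\theta\|\,\|b\B\theta\|$, and $\|\B(b\theta)\|=\|b\theta\|$.
\end{proof}

This matches the pointwise bound which follows from \eqref{sub}:
\begin{equation}\label{disc}
-2w\cdot W\le M(\rho)\,\sigma(W).
\end{equation}

\begin{lemma}\label{l:X}
Let $\rho$ be a subsolution, and put $\ell_0=\sqrt{3X(\rho_0)}$ and $\ell=\ell_0+c_\infty t$. Then
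\[
3X(\rho(t))\le\ell^2,\qquad Q(\rho(t))+\|\rho(t)-r_\ell\|^2\le\tfrac43\ell .
\]
\end{lemma}

\begin{proof}
We have $Q(r_\ell)=4\ell/3$ and $X(r_\ell)=\ell^2/3$. For every $\rho\in\X$ and $\ell>0$ we have $(\rho-r_\ell)(x_2/\ell-r_\ell)\le0$ pointwise. Therefore
\[
\|\rho-r_\ell\|^2\le Q(r_\ell)-Q(\rho)+\tfrac2\ell\big(X(\rho)-X(r_\ell)\big),
\]
and so
\begin{equation}\label{static}
Q(\rho)+\|\rho-r_\ell\|^2\le\tfrac43\ell\qquad\text{whenever }3X(\rho)\le\ell^2 .
\end{equation}
It remains to bound $X(\rho(t))$. Put $\theta=\rho-\rho_\flat$, so that $|w|\le2|\theta|$ and $u_2=(\U\theta)_2$. For $0<\delta\le1$ let $\phi=x_2\sech\delta x_2$ and $b^2=(1+|x_2|)\sech\delta x_2$. Since $|\nabla\log b|\le1$, the commutator $[b,\B]\theta$ is dominated by the convolution of \eqref{kernel} with $|b\theta|$. Hence $\|b\,\U\theta\|\le C\|b\theta\|$. The quantity $X_\delta=-\int\phi\theta$ thus satisfies
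\[
X_\delta'=-\int\phi'\,(\theta u_2+w_2)\le C\int b^2|\theta|\le C(1+X_\delta).
\]
Letting $\delta\to0$ shows that $X$ is locally bounded in time and that $X'=-\int(\theta u_2+w_2)$.

Let $\bar\rho(x_2)$ be the mean of $\rho$ in $x_1$. In the term $\int\theta(\U\theta)_2$ we may replace $\theta$ by $\rho-\bar\rho$. Lemma \ref{l:G} and \eqref{disc} with $W=\nu$, followed by \eqref{static} for $\bar\rho$, give
\[
X'\le\frac{c_\infty}2\big(\|\rho-\bar\rho\|^2+Q(\rho)\big)=\frac{c_\infty}2Q(\bar\rho)\le\frac{2c_\infty}3\sqrt{3X}.
\]
Hence $\sqrt{3X}\le\ell_0+c_\infty t$.
\end{proof}

In particular $\theta$, $\theta u$ and $w$ are integrable, locally uniformly in time. By a cutoff in $x_2$, we may therefore test \eqref{sub} with Lipschitz functions which are affine in $x_2$ and independent of $x_1$ near each end of $\Sigma$. We do so below without comment.

\section{Subsolutions with maximal mixing rate}\label{s:max}

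We write $f_\eps=j_\eps*f$ for a standard mollification in space.

\begin{lemma}\label{l:BV}
Let $|\rho|\le1$, $|D\rho|(\Sigma)<\infty$ and $u=\U\rho$.
\begin{enumerate}
\item[(a)] Suppose that $|\rho_k|\le 1$, $\rho_k\to\rho$ in $L^1_{loc}$ and $|D\rho_k|(\Sigma)\to|D\rho|(\Sigma)$. Then for every nondecreasing $\Psi\in C^1$ the measures $|D\Psi(\rho_k)|$ converge to $|D\Psi(\rho)|$, weakly and in total mass.
\item[(b)] The commutator $R^\eps=(\rho u)_\eps-\rho_\eps u_\eps$ satisfies $|R^\eps|\le C$ and $\int|R^\eps\cdot\nabla\rho_\eps|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $\Psi'\le1$. By the coarea formula,
\[
|Df|=|D\Psi(f)|+|D(f-\Psi(f))|\qquad\text{for }f=\rho_k\text{ and }f=\rho .
\]
Both terms on the right are lower semicontinuous on open sets, and the total mass of their sum converges. So each of them converges.

The bound in (b) follows from $u\in BMO$. Write $D\rho=n|D\rho|$. Then
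\[
\int|R^\eps\cdot\nabla\rho_\eps|\le\int\Big(\int j_\eps(x-y)\,|R^\eps(x)\cdot n(y)|\,dx\Big)\,d|D\rho|(y).
\]
By the Federer--Vol'pert theorem \cite{afp}, $|D\rho|$-almost every $y$ is a Lebesgue point or a jump point of $\rho$. At such a point, $\rho(y+\eps\,\cdot)$ converges boundedly in $L^2_{loc}(\R^2)$ to a constant or step function $\rho^0(x\cdot n(y))$. The Calder\'on--Zygmund bounds show that $u(y+\eps\,\cdot)$ then converges in $L^2_{loc}$, modulo constants, to $-\rho^0\,(e\cdot n^\perp)n^\perp$. This limit is orthogonal to $n(y)$, and constants added to $u$ do not change $R^\eps$. So the inner integral tends to zero, and dominated convergence applies.
\end{proof}

\begin{proposition}\label{p:chain}
Let $\rho$ be a subsolution with $\int_0^T|D\rho|(\Sigma)\,dt<\infty$. Then
\begin{equation}\label{chain}
Q(\rho(t_2))-Q(\rho(t_1))\le\int_{t_1}^{t_2}P(\rho)\,dt\qquad\text{for }0\le t_1\le t_2\le T .
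\end{equation}
If $\rho$ is maximally mixing, then equality holds, and so does Theorem \ref{t:global}(i).
\end{proposition}

\begin{proof}
Set $\delta^\eps=M(\rho_\eps)\sigma(\nabla\rho_\eps)+2w_\eps\cdot\nabla\rho_\eps$. Since $M$ is concave,
\[
\delta^\eps\ge M(\rho)_\eps\,|\nabla\rho_\eps|-(M(\rho)\gamma)_\eps\cdot\nabla\rho_\eps\ge0 .
\]
Mollifying \eqref{sub} gives
\begin{multline}\label{moll}
\partial_t\eta(\rho_\eps)+\div\big(\eta(\rho_\eps)u_\eps+\eta'(\rho_\eps)(w_\eps+R^\eps)\big)\\
=\tfrac12\eta''(\rho_\eps)\big(\delta^\eps-M(\rho_\eps)\sigma(\nabla\rho_\eps)+2R^\eps\cdot\nabla\rho_\eps\big).
\end{multline}
For $\eta=-M$ the flux is integrable over $\Sigma$. We integrate, and use Lemma \ref{l:BV} with dominated convergence in time, to find
\[
Q(\rho(t_2))-Q(\rho(t_1))=\int_{t_1}^{t_2}P(\rho)\,dt-\lim_{\eps\to0}\int_{t_1}^{t_2}\!\!\int\delta^\eps .
\]
This proves \eqref{chain}.

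If \eqref{max} holds, then $\delta^\eps\to0$ in $L^1((0,T)\times\Sigma)$, so equality holds. By Lemma \ref{l:BV}, the limit of \eqref{moll} is \eqref{entropy}. Finally $\nabla\rho_\eps\to\nabla\rho$ almost everywhere, so Fatou's lemma gives $M(\rho)(|\nabla\rho|-\gamma\cdot\nabla\rho)=0$. It remains to note that $\nabla\rho=0$ almost everywhere on $\{M(\rho)=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
\emph{Approximation.} Take smooth data $|\rho_0^\eps|\le1$, equal to $\rho_\flat$ outside a compact set, with $\|\rho_0^\eps-\rho_0\|_{L^1}\to0$ and $X(\rho_0^\eps)$ bounded. On the successive intervals $[k\eps,(k+1)\eps]$ we solve
\[
\partial_t\rho+\div\big(\rho\tilde u-\tfrac12M(\rho)(e+\gamma)\big)=\eps\Delta\rho,
\]
where
\[
\gamma=\frac{\nabla\rho}{\sqrt{|\nabla\rho|^2+\eps^2}},\qquad\tilde u=j_\eps*\U\rho(k\eps).
\]
This is a uniformly parabolic quasilinear equation with a given smooth bounded drift. It has a classical solution $\rho^\eps$ by \cite[Chapter V]{lsu}, and $|\rho^\eps|\le1$ by the maximum principle. The functions $1\mp\rho^\eps$ solve linear equations $\partial_tf=\eps\Delta f-\div(fB)$ with $B$ bounded. By Gaussian bounds and interpolation, they and their derivatives decay exponentially as $x_2\to\pm\infty$. This justifies the integrations below.

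\emph{Estimates.} We drop the index $\eps$. With $\theta=\rho-\rho_\flat$ we have
\[
X'\le\|\theta(t)\|\,\|\theta(k\eps)\|+Q+2\eps\le C\Big(1+\sup_{[0,t]}X\Big).
\]
So $X\le C_T$ on $[0,T]$.

Let $\eta_\delta''=1/(M+\delta)$ and $\eta_\delta(\pm1)=0$. With $d=1-|\rho|\le|\theta|$,
\[
0\le-\eta_\delta(\rho)\le Cd\,(1+|\log d|)\le C(1+|x_2|)\,d+C\exp(-|x_2|/2).
\]
Hence $0\le-\int\eta_\delta(\rho)\le C(1+X)$, uniformly in $\delta$. Since $\gamma\cdot\nabla\rho\ge(|\nabla\rho|-\eps)_+$,
\[
\frac d{dt}\int\eta_\delta(\rho)\le1-\frac12\int\frac{M}{M+\delta}\,(|\nabla\rho|-\eps)_+ .
\]
The constant $1$ bounds the term containing $e$, which is the integral of a derivative. Letting $\delta\to0$ we obtain
\begin{equation}\label{BV}
\int_0^T\!\!\int(|\nabla\rho^\eps|-\eps)_+\le C_T .
\end{equation}
The same computation with the entropy $-M$ gives
\begin{equation}\label{Qeps}
Q(\rho^\eps(t))\ge Q(\rho_0^\eps)+\int_0^t\Big(\int(|\nabla\Phi(\rho^\eps)|-\eps)_++\tfrac43\,e\cdot\nu\Big)d\tau .
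\end{equation}

\emph{The limit.} The time derivatives are bounded in $L^\infty H^{-2}_{loc}$. By \eqref{BV} and the Aubin--Lions lemma, a subsequence converges to some $\rho$ in $L^1_{loc}$, and weakly-$*$ locally uniformly in time. Then $\tilde u^\eps\rightharpoonup\U\rho$ in $L^2_{loc}$, and we may assume that $\gamma^\eps$ converges weakly-$*$. Thus $\rho$ is a subsolution. By \eqref{BV} it satisfies $\int_0^T|D\rho|(\Sigma)\,dt\le C_T$.

The bound on $X$ controls the tails of $Q$. Hence $Q(\rho(t))\ge\limsup Q(\rho^\eps(t))$ for every $t$, by concavity. The right side of \eqref{Qeps} is lower semicontinuous, and \eqref{max} follows. This proves existence.

\emph{The remaining statements.} Part (i) is contained in Proposition \ref{p:chain}. For (ii), Lemma \ref{l:X} bounds $X$ along the sequence. Integrating \eqref{entropy} with $\eta=\eta_\delta$ and letting $\delta\to0$ bounds $\int_0^T|D\rho^k|(\Sigma)\,dt$. The passage to the limit is then the one just made. For (iii), note that $|D\Phi(\rho)|(\Sigma)\ge\frac43$, so that $P\ge\frac43c_\infty$. Hence $Q(\rho(t))\ge\frac43c_\infty t$, and both claims follow from Lemma \ref{l:X}.
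\end{proof}

We can now relate Definition \ref{d:max} to the entropy rate criterion. Define
\[
\mathcal R(\rho_0)=\sup\ \limsup_{t\to0}\frac{Q(\rho(t))-Q(\rho_0)}t,
\]
where the supremum is over all subsolutions with datum $\rho_0$.

\begin{proposition}\label{p:rate}
We have $\mathcal R\ge P$ on $\X$. Equality holds at every Lipschitz $\rho_0$ which equals $\rho_\flat$ outside a compact set. Moreover, $P$ is the lower semicontinuous envelope of $\mathcal R$ for the $L^1$ distance.
\end{proposition}

\begin{proof}
Put $\theta=\rho(t)-\rho_0$, so that $Q(\rho(t))-Q(\rho_0)=-2\int\rho_0\theta-\|\theta\|^2$. As $t\to0$ we have $\theta\rightharpoonup0$ in $L^2$ and $\int\rho_0\theta\to0$, by the bound on $X$. If $\rho$ is maximally mixing, it follows that $\|\theta\|\to0$. Then \eqref{max} and the lower semicontinuity of $P$ give $\mathcal R\ge P$.

Now let $\rho_0$ be Lipschitz as in the statement, and let $\rho$ be any subsolution. Since $\int\rho_0u\cdot\nabla\rho_0=0$,
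\[
Q(\rho(t))-Q(\rho_0)\le-2\int_0^t\!\!\int\nabla\rho_0\cdot f,\qquad f=\theta\,\U\rho_0+\theta\,\U\theta+w .
\]
Let $W\in C_c$. Lemma \ref{l:G}, the compactness of the commutator and \eqref{disc} give, as $t\to0$,
\[
-2\int W\cdot f\le\int\big(\theta^2+M(\rho)\big)\sigma(W)+o(1)=\int M(\rho_0)\sigma(W)+o(1).
\]
Since $f$ is bounded in $L^2_{loc}$, this extends by density to $W=\nabla\rho_0$. Hence $\mathcal R(\rho_0)\le P(\rho_0)$.

Finally let $P(\rho_0)<\infty$. Truncating $\rho_0/(1-\delta)$ at $\pm1$ gives a function of finite total variation, and increases $|D\Phi(\rho_0)|(\Sigma)$ at most by the factor $(1-\delta)^{-1}$. We then mollify, and interpolate with $\rho_\flat$ for large $|x_2|$. By Lemma \ref{l:BV}(a), this produces Lipschitz states $\rho_k\to\rho_0$ of the above kind with $\limsup P(\rho_k)\le P(\rho_0)$.
\end{proof}

\section{Construction of the level curves}\label{s:h}

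Let $z_0$ be as in Theorem \ref{t:unique}. In order to obtain strict subsolutions as well, we solve \eqref{sub} with $\gamma=\lambda\nabla\rho/|\nabla\rho|$, where $\lambda_0\le\lambda\le1$. Put
\[
c_\lambda(q)=\lambda\sqrt{1+q^2}+e\cdot(-q,1),\qquad A(q)=\tfrac\lambda2(1+q^2)^{-3/2},\qquad c_0=c_\lambda(z_0').
\]
We choose $\lambda_0\in(0,1)$ so that $c_0>0$. All constants in this section are uniform in $\lambda$.

We label the level $\xi\in(-1,1)$ by $a\in\R$, where $\xi=\tanh a$, and put $\mu(a)=1-\xi^2$. Let $h(s,a)$ be bounded in $C^3(\T\times\R)$, with $h_a>0$. It defines
\begin{equation}\label{r}
r(x)=\frac12\int_\R\sign\big(x_2-h(x_1,a)\big)\mu\,da,\qquad V[h](s,a)=\U r\,(s,h(s,a)).
\end{equation}
Then $r(s,h(s,a))=\xi$. On $\{|r|<1\}$ we have $\nabla r=\mu\,(-h_s,1)/h_a$ and
\[
\div\frac{\nabla r}{|\nabla r|}=-\frac{h_{ss}}{(1+h_s^2)^{3/2}} .
\]
On this set, \eqref{sub} with the above $\gamma$ is therefore equivalent to
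\begin{equation}\label{h}
h_t=G(h)+V[h]\cdot(-h_s,1),\qquad G(h)=\xi\,c_\lambda(h_s)+A(h_s)\,h_ah_{ss}.
\end{equation}

\begin{proposition}\label{p:h}
For some $T>0$, equation \eqref{h} has a solution on $\T\times\R\times(0,T]$ such that
\[
h=z_0+t(v_0+\xi c_0)+O(t^2)\ \text{ in }C^4(\T\times\R),\qquad h_a=\mu\,\big(tc_0+O(t^2)\big).
\]
\end{proposition}

The diffusion coefficient in \eqref{h} is comparable to $t\mu$. It degenerates at $t=0$ and at the edges of the mixing zone. We handle the first degeneracy by an expansion in time. The second is harmless because the velocity weighs each curve by $\mu$.

\subsection*{The velocity on the level curves}

For $z\in C^2(\T)$ and a complex point $Z$ off its graph, let
\[
C_z[\varphi](Z)=\int_\T\varphi(s)\cot\pi\big(Z-s-iz(s)\big)\,ds,\qquad\D\varphi=\partial_s\Big(\frac{\varphi}{1+iz'}\Big).
\]
The velocity of the density $\sign(x_2-z(x_1))$ is given by $u_1-iu_2=-iC_z[e\cdot(1,z')]$. We use the classical bounds for the Cauchy integral and its nontangential maximal function,
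\begin{equation}\label{C1}
\sup|C_z[\varphi]|\le C\|\varphi\|_{C^1},\qquad\Big\|\sup_{y\ne z(s)}|C_z[\varphi](s+iy)|\Big\|_{L^2(ds)}\le C\|\varphi\|_{L^2},
\end{equation}
where $C$ depends on $\|z\|_{C^2}$. By Plemelj's formula, the trace from above minus the trace from below is $-2i\varphi/(1+iz')$. If a dot denotes the derivative in a parameter, integration by parts gives
\begin{equation}\label{C2}
\partial_ZC_z[\varphi]=C_z[\D\varphi],\qquad(C_z[\varphi])^{\textstyle\cdot}=C_z[\dot\varphi-i\D(\dot z\varphi)].
\end{equation}
Now put $Z=s+ih(s,a)$, $\varphi_h=e\cdot(1,h_s)$ and
\[
\CC_h[\varphi](s,a)=\int_\R C_{h(\cdot,a')}[\varphi(\cdot,a')](Z)\,\mu(a')\,da' .
\]
Then $\U r$ is bounded and continuous, and $V_1-iV_2=-\frac i2\CC_h[\varphi_h]$. The point $Z$ lies above the curves with $a'<a$ and below those with $a'>a$. Therefore
\begin{equation}\label{rule}
\partial_s\CC_h[\varphi]=Z_s\,\CC_h[\D\varphi],\qquad\partial_a\CC_h[\varphi]=Z_a\,\CC_h[\D\varphi]-2i\mu\,\varphi/Z_s .
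\end{equation}

\begin{lemma}\label{l:formal}
There is a function $h^*=z_0+t(v_0+\xi c_0)+O(t^2)$, smooth in $(s,\xi,t)\in\T\times[-1,1]\times[0,T]$, which solves \eqref{h} up to a smooth error $S$ that vanishes to infinite order at $t=0$.
\end{lemma}

\begin{proof}
Any smooth $h$ of this form has $h_\xi>0$ for small $t>0$. By \eqref{C1}, \eqref{C2} and \eqref{rule}, with $\partial_a=\mu\partial_\xi$, all derivatives of $V[h]$ in $s$, $\xi$, $t$ and in further parameters are bounded. So the right side of \eqref{h} is smooth up to $t=0$. It changes by $O(t^{j+1})$ if $h$ changes by $t^{j+1}$ times a smooth function, where $j\ge1$.

The function $z_0+t(v_0+\xi c_0)$ has error $O(t)$, because both traces of $\U\rho_0$ have the same normal component. Suppose that $h$ has error $t^jS_j(s,\xi)+O(t^{j+1})$, the error being the left side of \eqref{h} minus the right side. Then $h-t^{j+1}S_j/(j+1)$ has error $O(t^{j+1})$. Borel's lemma, with $\lambda$ as a parameter, now provides $h^*$.
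\end{proof}

We seek $h=h^*+g$. Let $\partial^\beta$ denote derivatives in $(s,a)$, and for $y\in\R$ put $\chi_y=\sech(a-y)$. Define
\[
E_y(g)=\sum_{|\beta|\le8}\iint|\partial^\beta g|^2\chi_y\,ds\,da,\qquad F_y(g)=\sum_{|\beta|\le8}\iint\mu\,|\partial_s\partial^\beta g|^2\chi_y\,ds\,da,
\]
and $\|g\|_8^2=\sup_yE_y(g)$. This norm controls the $C^6$ norm. We also need
\[
\Lambda(g)=\int_\R\|\partial_s^9g(\cdot,a)\|_{L^2(\T)}\,\mu\,da .
\]
Since $\mu^{1/2}$ is integrable, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Lambda}
\Lambda(g)^2\le C\int\|\partial_s^9g\|_{L^2(\T)}^2\,\mu^{3/2}\,da\le C\int F_y(g)\,\mu(y)^{1/2}\,dy .
\end{equation}

\begin{lemma}\label{l:V}
Fix a small $t>0$, and let $h=h^*+g$ with $\|g\|_8\le1$ and $h_a>0$. Then, with $C$ independent of $t$,
\[
\|V[h]-V[h^*]\|_{C^4}\le C\|g\|_8,\qquad\|V[h]-V[h^*]\|_8\le C\big(\|g\|_8+\Lambda(g)\big).
\]
\end{lemma}

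\begin{proof}
We iterate \eqref{rule}. For $|\beta|\le8$, the function $\partial^\beta\CC_h[\varphi_h]$ is a linear combination of the terms
\begin{equation}\label{terms}
\partial^{\beta_1}Z\cdots\partial^{\beta_j}Z\;\CC_h[\D^j\varphi_h],\qquad\beta_1+\dots+\beta_j=\beta,\quad\beta_i\ne0,
\end{equation}
and of local terms. A local term is a smooth function of $(\xi,h_s)$ times a product of derivatives $\partial^\kappa h$ with $\sum(|\kappa|-1)\le|\beta|-1$. Thus all its factors have order at most $|\beta|$, and at most one has order greater than $6$. So the local terms obey the required bounds.

In \eqref{terms} write $\psi=\D^j\varphi_h$, and let $\psi^*$ be the same expression formed with $h^*$. We split
\[
\CC_h[\psi]-\CC_{h^*}[\psi^*]=\CC_h[\psi-\psi^*]+(\CC_h-\CC_{h^*})[\psi^*].
\]
The segment from $h^*$ to $h$ consists of functions increasing in $a$. Differentiating along it, and using \eqref{C1} and \eqref{C2}, we see that the last term is uniformly bounded by $C\|g\|_{C^2}$.

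If $j\le4$, the first term is uniformly bounded by $C\|g\|_{C^6}$, and at most one prefactor in \eqref{terms} has order greater than $6$. If $j\ge5$, all prefactors have order at most $4$. In that case the second bound in \eqref{C1} gives, for every $a$,
\[
\|\CC_h[\psi-\psi^*](\cdot,a)\|_{L^2}\le C\int\|g(\cdot,a')\|_{H^9(\T)}\,\mu\,da'\le C\big(\|g\|_8+\Lambda(g)\big).
\]
Both estimates follow.
\end{proof}

\subsection*{Proof of Proposition \ref{p:h}}

The constants $K$ and $N\ge2$ will be chosen large. After that $T<1$ will be chosen small, with $KT\le\frac12\min c_0$. Put
\[
[g]^2=\sup_y\Big(\sup_{0<t\le T}t^{-2N}E_y(g)+\int_0^Tt^{1-2N}F_y(g)\,dt\Big).
\]
Let $\mathcal S$ be the set of continuous $g$ such that
\begin{equation}\label{S}
[g]\le1,\qquad|\partial_a(h^*+g)-t\mu c_0|\le Kt^2\mu .
\end{equation}
This set is convex and closed under locally uniform convergence. It contains $0$ if $K$ is large.

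Fix $0<\eps\le1$ and $\tilde g\in\mathcal S$. Mollifying in $(s,a)$, put
\[
\delta V=j_\eps*\big(V[h^*+\tilde g]-V[h^*]\big),\qquad V=V[h^*]+\delta V .
\]
Let $h=h^*+g$ solve $h_t=G(h)+V\cdot(-h_s,1)+\eps\Delta g$ with $g(0)=0$. Equivalently,
\begin{equation}\label{g}
g_t=\eps\Delta g+G(h^*+g)-G(h^*)-V_1g_s+\delta V\cdot(-h_s^*,1)-S .
\end{equation}
This is a local quasilinear equation. Its data are bounded together with all their spatial derivatives, and it is uniformly parabolic while $h_a\ge-\eps$. It has a unique local solution, which is initially $O(t^N)$. The solution can be continued as long as
\begin{equation}\label{boot}
\|g\|_8\le t,\qquad h_a\ge-\eps .
\end{equation}
We show that \eqref{boot} implies the stronger bounds \eqref{S}. The constants $C$ below do not depend on $\eps$, $K$ or $N$.

\emph{Ordering of the curves.} Let $\tau_0$ be the unit tangent to the graph of $z_0$. By \eqref{rule} and \eqref{S}, both $\partial_aV[h^*]$ and $\partial_aV[h^*+\tilde g]$ equal $-\mu(e\cdot\tau_0)\tau_0+O(t\mu)$. Since $h_s=z_0'+O(t)$, it follows that $\partial_aV\cdot(-h_s,1)=O(t\mu)$. Also $\Delta h_a^*=O(t\mu)$. Differentiating the equation in $a$, we find
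\[
(\partial_t-\mathcal L)h_a=\mu\,(c_0+O(t)),\qquad\mathcal L=\eps\Delta+\alpha\,\partial_s^2+b_1\partial_s+b_2\partial_a,
\]
where $\alpha=A(h_s)h_a\ge-\eps/2$ and $b_1,b_2$ are bounded. Since $|\mu'|+|\mu''|\le C\mu$,
\[
(\partial_t-\mathcal L)\big(\mu(tc_0\pm Kt^2)\big)=\mu\,\big(c_0\pm2Kt+O(t)\big).
\]
For large $K$, the comparison principle gives the second bound in \eqref{S}. In particular $\alpha\ge t\mu/C$.

\emph{Energy estimate.} Apply $\partial^\beta$ to \eqref{g}, where $|\beta|\le8$, and test with $\chi_y\partial^\beta g$. Apart from $\eps\Delta\partial^\beta g$, which contributes at most $CE_y$, the terms with more than eight derivatives of $g$ are of three kinds.
\begin{itemize}
\item The term $\alpha\,\partial_s^2\partial^\beta g$.
\item Transport terms acting on $\partial^\beta g$, with coefficients bounded in $C^1$.
\item Multiples of $\partial\alpha\;\partial_s\partial^{\beta'}g$ with $|\beta'|\le8$, where $\partial\alpha$ is a first derivative.
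\end{itemize}
The first yields the dissipation $\iint\alpha|\partial_s\partial^\beta g|^2\chi_y$ and one more term of the third kind. The second kind is integrated by parts. The function $\alpha$ is nonnegative and has bounded second derivatives, so $|\nabla\alpha|^2\le C\alpha$. Hence the third kind is absorbed by half of the total dissipation, at the cost of $CE_y$.

In the remaining terms coming from $G$, at most one factor has order greater than $6$. So they are bounded by $C\|g\|_8$ in $L^2(\chi_y)$. The remaining terms containing $V$ are bounded by Lemma \ref{l:V}. We obtain
\begin{equation}\label{energy}
E_y'+\frac tCF_y\le CE_y^{1/2}\big(\|g\|_8+\|\tilde g\|_8+\Lambda(\tilde g)+\|S\|_8\big).
\end{equation}
By \eqref{Lambda}, $\int_0^Tt^{1-2N}\Lambda(\tilde g)^2\,dt\le C$. Thus $\int_0^t\Lambda(\tilde g)=o(t^N)$, and Gronwall's lemma gives $\|g\|_8=o(t^N)$ as $t\to0$. Next we use
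\[
CE_y^{1/2}\Lambda\le\frac NtE_y+\frac{C'}N\,t\Lambda^2 .
\]
Multiplying \eqref{energy} by $t^{-2N}$ and integrating, we get
\[
[g]^2\le CT\,[g]^2+C/N+C_NT .
\]
We choose $N$ large and then $T$ small. Then $[g]\le1$, the solution exists on $[0,T]$, and $g\in\mathcal S$.

\emph{Conclusion.} By \eqref{g} the derivative $g_t$ is bounded. So the map $\tilde g\mapsto g$ has relatively compact image in $\mathcal S$. If a sequence converges in $\mathcal S$, then the corresponding velocities converge pointwise and boundedly, by \eqref{C1} and dominated convergence in $a'$. Together with uniqueness for \eqref{g}, this shows that the map is continuous. The Schauder--Tychonoff theorem gives a fixed point. The bounds do not depend on $\eps$, and the same compactness allows us to let $\eps\to0$. The limit solves \eqref{h} and satisfies \eqref{S}. \qed

\medskip

Let $r$ be defined from this solution by \eqref{r}. Its mixing zone is bounded by the graphs $h_\pm=\lim_{a\to\pm\infty}h$, and these limits hold in $C^3(\T)$. For $t>0$ the function $r$ is Lipschitz. The flux $-\frac12M(r)(e+\lambda\nabla r/|\nabla r|)$ is continuous and vanishes on the two graphs. Hence $r$ is a subsolution with datum $\rho_0$, and it is strict if $\lambda<1$.

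As $\lambda\to1$, a subsequence of these solutions converges to a solution with $\lambda=1$ obeying the same bounds. From now on $h$ and $r$ denote this limit. Theorem \ref{t:h} and a diagonal argument give Theorem \ref{t:unique}(iii). Direct computation shows that
\begin{equation}\label{Qr}
\frac d{dt}Q(r)=P(r),\qquad Q(r)=\iint\mu\,h_a\,da\,ds=\frac{4t}3\int_\T c\,ds+O(t^2).
\end{equation}

\section{Uniqueness}\label{s:unique}

We first continue $r$ beyond the values $\pm1$. Fix a smooth function $f_0$ with $\partial_2f_0>0$, which equals $(x_2-z_0)/c$ near the interface and $x_2$ for large $|x_2|$. Let $\phi(x_2)$ be a cutoff equal to $1$ near the range of $z_0$. Define
\[
f_\pm=f_0-\phi\,\frac{h_\pm-z_0}c,\qquad
\zeta=\begin{cases}1+f_+/t,&x_2\ge h_+,\\ r,&h_-<x_2<h_+,\\ -1+f_-/t,&x_2\le h_-.\end{cases}
\]
After decreasing $T$, the function $\zeta$ is locally Lipschitz for $t>0$, and $r$ is its truncation at $\pm1$. By Proposition \ref{p:h},
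\begin{equation}\label{zeta}
|t\zeta-f_0|+|t\nabla\zeta-\nabla f_0|\le Ct .
\end{equation}
The field $n=\nabla\zeta/|\nabla\zeta|$ is continuous, also across the graphs of $h_\pm$. Its divergence $\kappa=\div n$ is bounded uniformly in $t$, and has compact support.

Let $v=\U r$ and $\mathcal E=\partial_t\zeta+v\cdot\nabla\zeta+r\,\sigma(\nabla\zeta)$.

\begin{lemma}\label{l:E}
We have $\mathcal E=\frac12M(r)\kappa-\big(t^{-1}+O(1)\big)(\zeta-r)$.
\end{lemma}

\begin{proof}
In the mixing zone this is equation \eqref{law}. Outside it, with $f=f_\pm$,
\[
\mathcal E=-\frac{\zeta-r}t+\frac Jt,\qquad J=\partial_tf+v\cdot\nabla f\pm\sigma(\nabla f).
\]
Letting $a\to\pm\infty$ in \eqref{h} shows that $J=0$ on the graph of $h_\pm$. By \eqref{C1} and \eqref{C2}, $\nabla v$ is bounded outside the mixing zone, uniformly in $t$. Hence $|J|\le C|x_2-h_\pm|\le C|f|=Ct|\zeta-r|$.
\end{proof}

Now let $\rho$ be any subsolution with datum $\rho_0$. Put $\theta=\rho-r$ and
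\[
Y=-2\int\zeta\theta,\qquad H=Y+Q(r)-Q(\rho).
\]
Since $\theta(\zeta-r)\le0$, we have
\begin{equation}\label{H}
H=\|\theta\|^2+2\int|\theta|\,|\zeta-r| .
\end{equation}

\begin{proposition}\label{p:Y}
For $0<t\le T$ we have $|Y|+H\le Ct$, and
\[
Y'\le-\int\kappa\,M(r)\,\theta+Ct^{-7/8}H .
\]
\end{proposition}

\begin{proof}
Let $I=\int f_0(\rho_0-\rho)=\int|f_0|\,|\rho-\rho_0|$. The field $\rho_0\nabla f_0=\nabla|f_0|$ is a gradient and $\U\rho_0$ is bounded. Therefore
\[
I'=-\int\nabla f_0\cdot\big((\rho-\rho_0)u+w\big)\le C\|\rho-\rho_0\|_{L^1}\le C\sqrt I .
\]
So $I\le Ct^2$ and $\|\rho-\rho_0\|_{L^1}\le Ct$. The same bounds hold for $r$. With \eqref{zeta} and \eqref{Qr}, they give $|Y|+H\le Ct$.

The difference $\theta$ solves
\[
\partial_t\theta+\div\big(\theta v+\theta\,\U\theta+r\,\U\theta+w-\bar w\big)=0,\qquad\bar w=-\tfrac12M(r)(e+n).
\]
We test this with $-2\zeta$. The term $r\,\U\theta$ drops out, since $r\nabla\zeta$ is a gradient. By \eqref{disc},
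\[
-2(w-\bar w)\cdot\nabla\zeta\le\big(M(\rho)-M(r)\big)\sigma(\nabla\zeta)=-(2r\theta+\theta^2)\,\sigma(\nabla\zeta).
\]
It follows that
\begin{equation}\label{Y}
Y'\le-2\int\theta\,\mathcal E+\Big(-2\int\theta\,\U\theta\cdot\nabla\zeta-\int\theta^2\sigma(\nabla\zeta)\Big).
\end{equation}
By Lemma \ref{l:E} and the sign of $\theta(\zeta-r)$, the first term is at most $-\int\kappa M(r)\theta$ for small $t$.

In the bracket we replace $\nabla\zeta$ by $\nabla f_0/t$. By \eqref{zeta} this costs at most $C\|\theta\|^2$. By Lemma \ref{l:G} the leading terms then cancel, and what remains is at most
\[
Ct^{-1}\|\theta\|\,\|[b,\B]\theta\|,\qquad b=|\nabla f_0|^{1/2}.
\]
The function $b$ is bounded and Lipschitz. Write $\theta=\theta_1+\theta_2$, where $\theta_1$ is the restriction of $\theta$ to $\{|f_0|\le\sqrt t\}$. This set has measure at most $C\sqrt t$, so
\[
\|\theta_1\|_{L^{4/3}}\le Ct^{1/8}H^{1/2}.
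\]
On its complement $|\zeta-r|\ge\frac12t^{-1/2}$, by \eqref{zeta}. So \eqref{H} gives
\[
\|\theta_2\|^2\le2\|\theta_2\|_{L^1}\le Ct^{1/2}H .
\]
By \eqref{kernel} and Young's inequality, $\|[b,\B]\theta\|\le Ct^{1/8}H^{1/2}$. Thus the bracket in \eqref{Y} is at most $Ct^{-7/8}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Part (iii) and the form of the level sets were obtained in Section \ref{s:h}.

For any subsolution, Proposition \ref{p:Y} gives $Y'\le Ct^{1/8}$, and so $Y\le Ct^{9/8}$. Since $Q(\rho)+H=Q(r)+Y$, part (ii) follows from \eqref{H} and \eqref{Qr}.

Now let $\rho$ be maximally mixing. By Proposition \ref{p:chain}, $Q(\rho)$ is absolutely continuous with derivative $P(\rho)$. We have $|n|=1$ and $n\cdot\nabla\Phi(r)=|\nabla\Phi(r)|$. Hence, for almost every $t$,
\begin{align*}
P(r)-P(\rho)&\le-\int n\cdot D\big(\Phi(\rho)-\Phi(r)\big)=\int\kappa\,\big(\Phi(\rho)-\Phi(r)\big)\\
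&\le\int\kappa\,M(r)\,\theta+C\|\theta\|^2 .
\end{align*}
We add this to the inequality of Proposition \ref{p:Y}. The terms linear in $\theta$ cancel, and we obtain
\[
H'\le Ct^{-7/8}H .
\]
The coefficient is integrable at $t=0$, and $H(t)\to0$ as $t\to0$. Therefore $H\equiv0$, and $\rho=r$ on $[0,T]$. By Theorem \ref{t:global}(i) the fluxes agree as well.
\end{proof}

\end{document}
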